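\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Counting Gibbs measures for the Potts model by concavity]{Counting the
translation-invariant splitting Gibbs measures for the Potts model on a Cayley
tree by concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"ulske, Rozikov and Khakimov determined the number of translation-invariant
splitting Gibbs measures (TISGMs) of the ferromagnetic $q$-state Potts model on
a Cayley tree of order $k\geq 2$ at every temperature. We give a short,
self-contained proof of their theorem.

Apart from the free measure, the TISGMs come from the intersections of one
strictly concave curve with $q-1$ rays, which start at a common point and have
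slopes $1,\dots,q-1$. The number of measures, the $[q/2]$ critical temperatures
and their order all follow from this description.
\end{abstract}
\maketitle

\section{Introduction}

At low temperature the ferromagnetic $q$-state Potts model on a Cayley tree has
$q$ ordered phases in addition to the free measure, a result that goes back to
Ganikhodjaev \cite{Ga}. These $q+1$ measures are translation-invariant splitting
Gibbs measures (TISGMs). K\"ulske, Rozikov and Khakimov \cite{KRK} showed that
there can be as many as $2^q-1$ TISGMs, and they found the exact number at each
temperature. For extremality of these measures see \cite{KR}, for the model in
an external field see \cite{BR}, and for a survey see \cite{Ro}.

The proof in \cite{KRK} begins by showing that a fixed point of the tree
recursion has at most two distinct coordinates. This leads to the equations
\begin{equation}\label{poly}
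mv^k-(\theta-1)(v+v^2+\dots+v^{k-1})+q-m=0,\qquad m=1,\dots,q-1,
\end{equation}
where $\theta=e^{J/T}$. Their roots are counted by Descartes' rule of signs, and
the critical temperatures are defined by a double root. To order these
temperatures, $m$ and $\theta$ are written as rational functions of the double
root, and both functions are differentiated. The measures are enumerated by
identifying the solutions for $m$ and $q-m$ and comparing with an explicit count
on the binary tree.

In this paper we keep the reduction to \eqref{poly}, which we prove again, and
replace the rest of the argument. The main observation is that, in the variable
$u=v^k$, equation \eqref{poly} sets a strictly concave function equal to an
affine one. We also scale each fixed point so that its smallest coordinate is
$1$. Then only $u>1$ occurs and no measure is counted twice. On this half-line
the affine function increases with $m$, and this orders the critical
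temperatures. All $k\geq2$ are treated together, and the only derivative we
evaluate is that of the concave function at $u=1$.

Several ingredients come from earlier work. Lemma \ref{law} is a special case of
the standard theory of boundary laws (\cite{Za}, \cite[Chapter 12]{Ge}).
Proposition \ref{two} is a renormalized form of \cite[Proposition 1]{KRK}.
Galanis, \v{S}tefankovi\v{c}, Vigoda and Yang \cite{GSVY} also reduce the fixed
points to two values and parametrize them by the ratio of the larger value to
the smaller. The quotient $g_m$ below is \eqref{poly} solved for $\theta-1$, and
appears in \cite{KRK}. Bogachev and Rozikov \cite{BR} study polynomials of the
type \eqref{poly} and their thresholds in the presence of a field. Our
contribution is the concavity argument that leads from Proposition \ref{two} to
the full theorem.

\bigskip

{\it Cayley tree.} Fix $k\geq2$ and let $V$ be the vertex set of the infinite
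tree in which all degrees are $k+1$. Choose a root. We write $W_n$ for the sphere
and $V_n$ for the ball of radius $n$ about the root, and $L_n$ for the set of
edges $\langle x,y\rangle$ inside $V_n$. For $n\geq1$, each vertex of $W_n$ has
$k$ neighbors in $W_{n+1}$.

{\it The model.} Fix $q\geq2$ and $J>0$. A configuration $\sigma$ assigns to each
vertex a spin in $\Phi=\{1,\dots,q\}$, and its energy in $V_n$ is
$$H_n(\sigma)=-J\sum_{\langle x,y\rangle\in L_n}\delta_{\sigma(x)\sigma(y)}.$$
We encode the temperature $T>0$ by
$$\tau=\theta-1=e^{J/T}-1,$$
which is a decreasing bijection of $(0,\infty)$ onto itself.

{\it Gibbs measure.} For $z\in(0,\infty)^q$ and $n\geq1$, let $\mu_n^z$ be the
probability measure on $\Phi^{V_n}$ given by
\begin{equation}\label{mun}
\mu^z_n(\sigma)\ \propto\ e^{-H_n(\sigma)/T}\prod_{x\in W_n}z_{\sigma(x)} .
\end{equation}
A {\it TISGM} is a probability measure on $\Phi^V$ whose marginal on $V_n$ is
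$\mu_n^z$ for all $n\geq1$, with one and the same $z$. This is the definition
used in \cite{KRK}, with the constant boundary field $\tilde h_i=\ln z_i$. By
Kolmogorov's theorem, $z$ defines a TISGM if and only if $\mu_n^z$ is the
marginal of $\mu^z_{n+1}$ for every $n\geq 1$, and that TISGM is then unique.

\section{Results}

For $u\geq1$ and $m=1,\dots,q-1$ put
\begin{equation}\label{def}
C(u)=\sum_{j=1}^{k-1}u^{j/k},\qquad
g_m(u)=\frac{q+m(u-1)}{C(u)},\qquad
\tau_m=\min_{u\geq1}g_m(u).
\end{equation}
The minimum exists and is positive, because $g_m$ is continuous, positive and
tends to infinity as $u\to\infty$. The value $g_m(1)=q/(k-1)$ is the same for all
$m$, and we call it $\tau_{cr}$. The corresponding temperatures are
$$T_{c,m}=\frac{J}{\ln(1+\tau_m)},\qquad T_{cr}=\frac{J}{\ln(1+\tau_{cr})}.$$
We write $[a]$ for the integer part of $a$.

\begin{thm}[{\cite[Theorem 1]{KRK}}]\label{main}
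Let $k\geq2$, $q\geq2$, $J>0$, and let $\mathcal N(T)$ be the number of TISGMs at
temperature $T$.
\begin{itemize}
\item[1.] $T_{c,1}>T_{c,2}>\dots>T_{c,[q/2]}\geq T_{cr}$, and the last inequality
is an equality exactly when $q$ is even.

\item[2.] $\mathcal N(T)=1$ for $T>T_{c,1}$.

\item[3.] $\mathcal N(T)=1+2\sum_{s=1}^m\binom qs$ for $T_{c,m+1}<T<T_{c,m}$,
where $1\leq m\leq[q/2]-1$.

\item[4.] $\mathcal N(T)=2^q-1$ for $T<T_{c,[q/2]}$, $T\neq T_{cr}$.

\item[5.] $\mathcal N(T_{cr})=2^{q-1}$ for odd $q$, and
$\mathcal N(T_{cr})=2^{q-1}-\binom{q-1}{q/2}$ for even $q$.

\item[6.] $\mathcal N(T_{c,m})=1+\binom qm+2\sum_{s=1}^{m-1}\binom qs$ whenever
$1\leq m\leq[q/2]$ and $T_{c,m}\neq T_{cr}$.
\end{itemize}
\end{thm}

\begin{rk}
For $k=2$ we have $g_m(u)=m\sqrt u+(q-m)/\sqrt u$. If $m\leq q/2$, the minimum is
attained at $u=(q-m)/m\geq1$ and equals $2\sqrt{m(q-m)}$. This recovers the
formula $T_{c,m}=J/\ln\bigl(1+2\sqrt{m(q-m)}\bigr)$ of \cite{KRK}.
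\end{rk}

\section{Proofs}

\begin{lemma}\label{law}
The TISGMs are in bijection with the vectors $z$ such that $\min_i z_i=1$ and
\begin{equation}\label{fix}
z_i^{1/k}=\frac{\tau z_i+S}{\tau+S}\quad(i\in\Phi),
\qquad\text{where } S=z_1+\dots+z_q.
\end{equation}
\end{lemma}

\begin{proof}
The measure $\mu_n^z$ is unchanged when $z$ is scaled. It also determines all
ratios $z_i/z_j$, as one sees from \eqref{mun} by changing a single spin in
$W_n$. So we may require $\min_iz_i=1$, and then different vectors give different
measures. Summing $\mu^z_{n+1}$ over the spins in $W_{n+1}$ gives $\mu_n^{z'}$
with $z_i'=(\tau z_i+S)^k$. Thus $z$ defines a TISGM if and only if $z'$ is
proportional to $z$. Since $\min_i z_i'=(\tau+S)^k$, this condition is
\eqref{fix}.
\end{proof}

\begin{pro}\label{two}
Let $N_m$ be the number of solutions $u>1$ of
\begin{equation}\label{line}
\tau C(u)=q+m(u-1).
\end{equation}
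Then
\begin{equation}\label{count}
\mathcal N(T)=1+\sum_{m=1}^{q-1}\binom qm N_m .
\end{equation}
\end{pro}

\begin{proof}
Since $u-u^{1/k}=(u^{1/k}-1)C(u)$, the system \eqref{fix} is equivalent to
$$\bigl(z_i^{1/k}-1\bigr)\bigl(\tau C(z_i)-S\bigr)=0\qquad(i\in\Phi).$$
One solution is $z=(1,\dots,1)$. For any other solution with $\min_iz_i=1$, the
set $M=\{i:z_i>1\}$ is a nonempty proper subset of $\Phi$, and $\tau C(z_i)=S$
for $i\in M$. As $C$ is strictly increasing, $z$ takes a single value $u>1$ on
$M$. Then $S=q+m(u-1)$ with $m=|M|$, so $u$ solves \eqref{line}. Conversely, each
such pair $(M,u)$ gives a solution, equal to $u$ on $M$ and to $1$ elsewhere, and
different pairs give different solutions.
\end{proof}

Equation \eqref{line} asks where the ray of slope $m$ from the point $(1,q)$
meets the graph of $\tau C$. The three cases below are those in which this point
lies under, on, or over the graph.

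\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1.} {\it The intersections.} Each exponent $j/k$ in $C$ lies in
$(0,1)$. Hence
$$D_m(u)=\tau C(u)-q-m(u-1)=C(u)\bigl(\tau-g_m(u)\bigr)$$
is strictly concave on $[1,\infty)$ and tends to $-\infty$. It therefore
increases strictly up to its maximum point, which may be $1$, and decreases
strictly afterwards. By the second expression for $D_m$,
\begin{equation}\label{sign}
\operatorname{sign}D_m(1)=\operatorname{sign}(\tau-\tau_{cr}),\qquad
\operatorname{sign}\max_{u\geq1}D_m(u)=\operatorname{sign}(\tau-\tau_m).
\end{equation}
This determines the number $N_m$ of zeros of $D_m$ in $(1,\infty)$.
\begin{itemize}
\item[(a)] If $\tau>\tau_{cr}$, then $D_m(1)>0$, so $N_m=1$.

\item[(b)] If $\tau=\tau_{cr}$, then $D_m(1)=0$, and $C'(1)=(k-1)/2$ gives
$D_m'(1)=q/2-m$. So for $m<q/2$ we have $\max D_m>0$ and $N_m=1$, while for
$m\geq q/2$ we have $\max D_m=0$ and $N_m=0$.

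\item[(c)] If $\tau<\tau_{cr}$, then $D_m(1)<0$, so $N_m$ is $0$, $1$ or $2$
according as $\tau<\tau_m$, $\tau=\tau_m$ or $\tau>\tau_m$.
\end{itemize}

{\bf Step 2.} {\it The order of the critical temperatures.} By (b) and
\eqref{sign},
\begin{equation}\label{half}
\tau_m<\tau_{cr}\ \text{ for } m<q/2,\qquad
\tau_m=\tau_{cr}\ \text{ for } m\geq q/2 .
\end{equation}
Let $1\leq m<[q/2]$ and let $u\geq 1$ be a minimum point of $g_{m+1}$. If $u>1$,
then $\tau_m\leq g_m(u)<g_{m+1}(u)=\tau_{m+1}$. If $u=1$, then
$\tau_m<\tau_{cr}=\tau_{m+1}$. Together with \eqref{half}, this proves part 1.

{\bf Step 3.} {\it The count.} We substitute (a), (b) and (c) into \eqref{count}.
For $T<T_{cr}$, case (a) gives $\mathcal N(T)=1+(2^q-2)=2^q-1$.

For $T=T_{cr}$, case (b) gives $\mathcal N(T)=\sum_{0\leq s<q/2}\binom qs$. By
the symmetry of the binomial coefficients, this is $2^{q-1}$ for odd $q$ and
$2^{q-1}-\frac12\binom q{q/2}=2^{q-1}-\binom{q-1}{q/2}$ for even $q$. This is
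part 5.

For $T>T_{cr}$, case (c) and \eqref{half} show that $N_s=0$ for $s\geq q/2$ and
that
$$\mathcal N(T)=1+2\sum_{s:\ T<T_{c,s}}\binom qs+\sum_{s:\ T=T_{c,s}}\binom qs ,$$
where $s$ ranges over $1,\dots,[q/2]$. In view of part 1, this formula gives
parts 2, 3 and 6. The only case of part 4 still open is $T_{cr}<T<T_{c,[q/2]}$.
There $q$ is odd, and the formula gives $1+2\sum_{s=1}^{[q/2]}\binom qs=2^q-1$.
\end{proof}

\end{document}
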